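\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{fullpage}

\def\dimo{\noindent\mbox{\sc proof: }}
\def\eproof{\rm\hspace*{\fill}$\Box$\vspace{10pt}}
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}

\def\cD{{\cal D}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cJ{{\cal J}}
\def\cP{{\cal P}}
\def\cU{{\cal U}}
\def\cW{{\cal W}}
\DeclareMathOperator{\best}{top}

\title{The structure of strategy-proof social choice functions\\ with indifference and arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We determine all coalitionally strategy-proof social choice functions on profiles of weak orders, with no assumption on the cardinality of the range, of the society, or of the set of alternatives. The earlier representation theorems in this setting require a range of cardinality two. Each function is described by exactly one hierarchy, a tree with ultrafilters at its nodes and two-valued rules at its leaves. A second formula, whose parameters can be chosen freely, obtains the same functions as ultrafilter limits of finite sequential rules. The well ordered form of the two-valued theory does not carry over: every linear order of the voters occurs along a path of some hierarchy. It does carry over for Borel functions, when the society is countable and the alternatives are finitely many. On a minimally rich domain of preferences, the representation by hierarchies holds if and only if the two-voter Gibbard--Satterthwaite theorem does.
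\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

This paper gives representation formulas for the coalitionally strategy-proof (CSP) social choice functions (scfs)
$$\phi:\cP\to A$$
in the following setting:
\begin{itemize}
\item the set $A$ of alternatives has two or more elements, and may be infinite;
\item the society $V$ is any nonempty set;
\item $\cP$ consists of all profiles $P=(P_v)_{v\in V}$ of weak orders on $A$ (the universal domain; smaller domains will be treated too);
\item nothing is assumed about the range of $\phi$.
\end{itemize}

Two special cases are well understood. One restricts the range and the other forbids indifference.

\begin{theo}\label{known}
\begin{itemize}
\item[(i)] On the universal domain, a scf with range $\{a,b\}$ is CSP if and only if it is of $\psi$-type in the sense of \cite{BRR}: a well ordered list of extended committees is scanned, the first one that is not indifferent between $a$ and $b$ decides, and a default value is used if all of them are indifferent.
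\item[(ii)] On the domain of all strict profiles, a scf with finite range $B$, $|B|\geq3$, is CSP if and only if there is an ultrafilter $\cU$ on $V$ such that, for every $P$, the set of voters whose favourite element of $B$ is $\phi(P)$ belongs to $\cU$.
\end{itemize}
\end{theo}

Part $(i)$ is the main result of Basile, Rao and Bhaskara Rao \cite[Theorems 4.4 and 5.2]{BRR}. It followed the characterization, for finite societies, by Barber\`a et al.\ \cite{BBM}. The same three authors later gave a canonical representation of two-valued functions, which is unique and is valid on all quasi-cartesian domains \cite[Theorem 3.15]{char}. For $(ii)$ see Rao et al.\ \cite{RBR} and the earlier work of Pazner and Wesley \cite{PW} and Mihara \cite{M}. It extends the theorem of Gibbard \cite{G} and Satterthwaite \cite{S}, the ultrafilter being an invisible dictator in the sense of Kirman and Sondermann \cite{KS}.

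\bigskip
The case of weak orders and a range of three or more elements is left open in the introduction of \cite{BRR}, and we know of no solution for an arbitrary society. The existence of a dictator, visible or not, does not settle it, because one must describe all the non-manipulable ways of breaking the dictator's ties. The closest results concern other axioms. Mossel and Tamuz \cite{MT} describe recursively all Arrovian welfare functions on weak orders for a finite society. Takayama and Yokotani \cite{TY} use a hierarchy of ultrafilters to describe the unanimous, stable and independent choice correspondences of an infinite society. Both papers assume independence of irrelevant alternatives, which CSP scfs need not satisfy \cite{BRR}. In particular, for a CSP scf the identity of the next tie-breaker may depend on every detail of the reports already examined.

We solve this case. The answer is best presented in three stages.

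\medskip
{\sc Finite societies.} A function with three or more values has a dictator. Once her report is fixed, what remains is a CSP function of the other voters, with values among her favourite elements of the range. Repeating this, one obtains a finite decision tree that ends in two-valued rules. We call such a function a {\it sequential rule}. This stage is a routine iteration of the Gibbard--Satterthwaite theorem, and we claim no novelty for it.

\medskip
{\sc Arbitrary societies.} Now the iteration breaks down after one step. A free ultrafilter cannot be removed from the society. Fixing its report leaves the profiles that agree almost everywhere with a given one. This set is not a product, and on it a CSP function may take three values without having any dictator, visible or invisible. We therefore find an ultrafilter for each coalition that can reach three outcomes, and prove that these local ultrafilters fit together into a tree, which we call a {\it hierarchy}. Our main result, Theorem \ref{main}, says that {\it hierarchies are in one-to-one correspondence with CSP scfs}. The two-valued functions of Theorem \ref{known} $(i)$ correspond to hierarchies reduced to a single leaf. Theorem \ref{limit} adds a formula with no compatibility condition on its parameters: {\it the CSP scfs are exactly the ultrafilter limits of sequential rules with values in a common finite set}.

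The universal domain is not needed for Theorem \ref{main}. If every alternative is the unique top of some admissible preference, the theorem holds exactly when the Gibbard--Satterthwaite theorem holds for two voters. This covers domains that allow infinite ranges, such as the continuous preferences on a compact metric space.

\medskip
{\sc The order of consultation.} In view of Theorem \ref{known}, one would expect the ultrafilters to be consulted in a well ordered sequence. This is false in every infinite society, as soon as $|A|\geq3$. Theorem \ref{paths} identifies the ordered families of ultrafilters that occur, and any linear order of the voters can be part of one. Well ordering is recovered for Borel functions when $V$ is countable and $A$ is finite (Corollary \ref{borel}).

\bigskip
Section 2 contains the local facts about strategy-proofness. Hierarchies are defined in Section 3. Section 4 gives the two formulas and shows that they produce CSP functions, and Section 5 shows that they produce all of them. Section 6 studies the order of consultation. The proof of Theorem \ref{main} is in the Appendix. We use the axiom of choice throughout.

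\section{Strategy-proofness on cells}

Let $\cW(A)$ be the set of complete and transitive relations on $A$. For $W\in\cW(A)$, the symbols $\succsim_W$, $\succ_W$ and $\sim_W$ have their usual meaning. We say that $W$ has {\it top} $x$ if $x\succ_W y$ for all $y\neq x$.

We fix a domain $\cD\subseteq\cW(A)$ and put $\cP=\cD^V$. Except in Example \ref{rich}, {\bf we assume that $\cD$ is minimally rich}: for each $x\in A$ it contains a preference $W^x$ with top $x$. For two profiles we write
$$\Delta(P,Q)=\{v\in V: P_v\neq Q_v\}.$$

\begin{defin}
Let $C\subseteq\cP$ and $f:C\to A$. A {\bf manipulation} of $f$ is a pair $(P,Q)$ of distinct profiles of $C$ such that $f(Q)\succ_{P_v}f(P)$ for every $v\in\Delta(P,Q)$. The function $f$ is {\bf CSP} if it has no manipulation.
\end{defin}

For $C=\cP$ this is the notion used in \cite{BRR}, also called weak group strategy-proofness. Restrictions of CSP functions are CSP.

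\begin{lem}\label{top}
Let $f:C\to A$ be CSP and $f(P)=x$. If $Q\in C$ and $Q_v$ has top $x$ for all $v\in\Delta(P,Q)$, then $f(Q)=x$.
\end{lem}
\dimo Otherwise $(Q,P)$ is a manipulation. \eproof

An {\it ideal} is a nonempty family of subsets of $V$ closed under subsets and finite unions. The power set $2^V$ is allowed.

\begin{defin}
A {\bf cell} is a set of the form $[P]_\cJ=\{Q\in\cP:\Delta(P,Q)\in\cJ\}$, where $P\in\cP$ and $\cJ$ is an ideal. If $\cJ=2^S$ with $S\subseteq V$, the cell is called a {\bf box} and is denoted by $[P]_S$.
\end{defin}

The box $[P]_S$ is a copy of $\cD^S$: the members of $S$ report freely, and the others are held at $P$. In particular $\cP$ is a box.

Let $C=[P]_\cJ$. From $\Delta(P,R)\subseteq\Delta(P,Q)\cup\Delta(Q,R)$ we get $C=[Q]_\cJ$ for every $Q\in C$. Since $|\cD|\geq2$, every subset of $V$ equals $\Delta(P,Q)$ for some $Q$. Hence $C$ determines its ideal, which we denote by $\cJ_C$. For two cells with a common profile, $C\subseteq C'$ is equivalent to $\cJ_C\subseteq\cJ_{C'}$.

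\bigskip
We begin with two-valued functions. For distinct $a,b\in A$, write $P\sqsubseteq_{ab}Q$ if every voter $v$ satisfies at least one of the conditions
\begin{equation}\label{order}
P_v=Q_v,\qquad b\succ_{P_v}a,\qquad a\succ_{Q_v}b.
\end{equation}
This relation is reflexive and transitive. For any set $Z\subseteq\cP$ put
$$
\theta_{a,b,Z}(Q)=\begin{cases} a, & \mbox{if } P\sqsubseteq_{ab}Q \mbox{ for some } P\in Z,\\ b, & \mbox{otherwise.}\end{cases}
$$
A function on a cell is {\bf elementary} if it is the restriction of some $\theta_{a,b,Z}$. Constants are elementary, as one sees by taking $Z=\emptyset$. The next lemma is a case of \cite[Theorem 3.3]{char}, and we include the short proof. By Theorem \ref{known} $(i)$, it shows that on the universal domain the nonconstant elementary functions are restrictions of $\psi$-type functions.

\begin{lem}\label{two}
A function $f:C\to\{a,b\}$ on a cell is CSP if and only if, for $P,Q\in C$,
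\begin{equation}\label{mono}
\big[P\sqsubseteq_{ab}Q,\ f(P)=a\big]\Rightarrow f(Q)=a.
\end{equation}
Hence the CSP functions on $C$ with at most two values are exactly the elementary ones.
\end{lem}
\dimo Let $f(P)=a$ and $f(Q)=b$. If $(P,Q)$ or $(Q,P)$ is a manipulation, then $P\sqsubseteq_{ab}Q$. So (\ref{mono}) implies that $f$ is CSP.

Conversely, let $f$ be CSP, $f(P)=a$ and $P\sqsubseteq_{ab}Q$. Define $R\in C$ by $R_v=Q_v$ if $b\succ_{P_v}a$, and $R_v=P_v$ otherwise. Then $f(R)=a$, since $(P,R)$ is not a manipulation. By (\ref{order}), every $v\in\Delta(Q,R)$ has $a\succ_{Q_v}b$. So $f(Q)=a$, since $(Q,R)$ is not a manipulation.

Finally, $\theta_{a,b,Z}$ satisfies (\ref{mono}) by transitivity, and a function satisfying (\ref{mono}) agrees on $C$ with $\theta_{a,b,Z}$ for $Z=f^{-1}(a)$.
\eproof

We turn to larger ranges. For an ultrafilter $\cU$ on $V$, a profile $P$ and $B\subseteq A$, let
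$$\best(B,P,\cU)=\big\{x\in B:\ \{v: x\succsim_{P_v}y\}\in\cU\ \mbox{ for all } y\in B\big\}.$$
The relation $\{v:x\succsim_{P_v}y\}\in\cU$ is a weak order on $A$, and $\best(B,P,\cU)$ is the set of its best elements in $B$. This set is unchanged if $P$ is replaced by a profile $Q$ with $\Delta(P,Q)\notin\cU$.

\begin{defin}
An ultrafilter $\cU$ {\bf governs} a function $f$ on a cell $C$ if $\cU\cap\cJ_C\neq\emptyset$ and $f(Q)\in\best(f(C),Q,\cU)$ for all $Q\in C$.
\end{defin}

An ultrafilter that governs $f$ on a box $[P]_S$ necessarily contains $S$.

\begin{lem}\label{local}
Let $C$ be a cell and $\cU$ an ultrafilter with $\cU\cap\cJ_C\neq\emptyset$. Suppose that $f(Q)\in\best(B,Q,\cU)$ for all $Q\in C$.
\begin{itemize}
\item[(i)] If $C'\subseteq C$ is a cell with $\cU\cap\cJ_{C'}\neq\emptyset$, then $f(C')=B$ and $\cU$ governs $f$ on $C'$. This applies in particular to $C'=C$.
\item[(ii)] If $|B|\geq2$, no other ultrafilter governs $f$ on $C$.
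\end{itemize}
\end{lem}
\dimo $(i)$ Clearly $f(C')\subseteq B$. Take $P\in C'$, $S\in\cU\cap\cJ_{C'}$ and $x\in B$. The profile $Q$ equal to $W^x$ on $S$ and to $P$ elsewhere is in $C'$, and $\best(B,Q,\cU)=\{x\}$. Thus $f(Q)=x$.

$(ii)$ If $\cU'\neq\cU$ governs $f$ on $C$, there are disjoint sets $E\in\cU\cap\cJ_C$ and $E'\in\cU'\cap\cJ_C$. Take $x\neq y$ in $B=f(C)$. At a profile of $C$ equal to $W^x$ on $E$ and to $W^y$ on $E'$, the value of $f$ would be both $x$ and $y$.
\eproof

\begin{defin}
The minimally rich domain $\cD$ is a {\bf GS domain} if every CSP function $f:\cD^2\to A$ with at least three values has a dictator, that is, a voter $i\in\{1,2\}$ such that $f(W_1,W_2)\succsim_{W_i}y$ for all $W_1,W_2\in\cD$ and all $y$ in the range of $f$.
\end{defin}

The next proposition is standard. Since $A$ may be infinite and ties are allowed, we recall its proof, which is the option set argument of Barber\`a and Peleg \cite{BP}.

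\begin{prop}\label{triple}
Suppose that for all distinct $x,y,z$ the domain $\cD$ contains a preference $W^{xyz}$ with $x\succ y\succ z\succ u$ for all $u\notin\{x,y,z\}$. Then $\cD$ is a GS domain. In particular, $\cW(A)$ is a GS domain.
\end{prop}
\dimo Let $f:\cD^2\to A$ be CSP with range $B$, $|B|\geq3$, and put $O(W)=\{f(W,W'):W'\in\cD\}$. Then $f(W,W')$ is a $W'$-best element of $O(W)$. By Lemma \ref{top}, the value of $f$ is $x\in B$ whenever both reports have top $x$. Below, $x,y,z$ are distinct elements of $B$.

Let $W$ and $\widetilde W$ have top $x$. If $y\in O(W)\setminus O(\widetilde W)$, then $f(\widetilde W,W^{yxz})=x$ and $f(W,W^{yxz})=y$, against Lemma \ref{top}. So $O(W)$ is a set $O_x$ that depends only on $x$, and $x\in O_x$.

If $y\in O_x$ and $z\notin O_x$, then $f(W^{xzy},W^{zyx})=y$, and voter 1 gains by reporting $W^z$. So each $O_x$ is $\{x\}$ or $B$. If $O_x=\{x\}$ and $O_y=B$, then $f(W^{yxz},W^z)=z$, and voter 1 gains by reporting $W^x$. Two cases remain.

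If $O_x=\{x\}$ for all $x\in B$, voter 1 can always obtain any element of $B$, so she is a dictator. Suppose that $O_x=B$ for all $x\in B$. Given $W\in\cD$ and $y\in B$, put $u=f(W,W^y)$. Lemma \ref{top} gives $u=f(W^u,W^y)=y$. So voter 2 can always obtain any element of $B$, and is a dictator.
\eproof

\begin{oss}
{\sl Barber\`a and Peleg \cite{BP} prove that, on a metric space $A$, every strategy-proof function of finitely many continuous utility functions that takes at least three values has a dictator. Hence the weak orders represented by continuous functions form a GS domain. Minimal richness follows by considering the functions $-d(x,\cdot)$.}
\end{oss}

The following is a version of the ultrafilter theorem behind Theorem \ref{known} $(ii)$. Reductions to two voters of this kind go back to Kalai and Muller \cite{KM}; see also Aswal et al.\ \cite{ACS}.

\begin{prop}\label{ultra}
Let $\cD$ be a GS domain. If a CSP function $f$ on a box $[P]_S$ takes at least three values, then exactly one ultrafilter governs $f$ on $[P]_S$.
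\end{prop}
\dimo Uniqueness is Lemma \ref{local} $(ii)$. Identify the box with $\cD^S$, and let $B$ be the range of $f$. Call $E\subseteq S$ {\it decisive} if, for every $x\in B$, we have $f(Q)=x$ whenever $Q_v=W^x$ for all $v\in E$. Supersets of decisive sets are decisive, two disjoint sets cannot both be decisive, and $S$ is decisive by Lemma \ref{top}.

Given $E\subseteq S$, let $g(W,W')$ be the value of $f$ when the members of $E$ report $W$ and those of $S\setminus E$ report $W'$. A manipulation of $g$ would give one of $f$, so $g$ is CSP. Its range is $B$, so it has a dictator. Suppose this is the first voter. Let $x\in B$, let $Q$ equal $W^x$ on $E$, and put $y=f(Q)$. By Lemma \ref{top}, $y=g(W^x,W^y)=x$. Thus $E$ is decisive. If the dictator is the second voter, $S\setminus E$ is decisive. So exactly one of $E$ and $S\setminus E$ is decisive.

Suppose that $E$ and $F$ are decisive and $E\cap F$ is not. The sets $S_1=E\cap F$, $S_2=E\setminus F$ and $S_3=S\setminus E$ partition $S$, and none of them is decisive. Hence the union of any two is decisive. Fix $x\neq y$ in $B$, and let $h(W,W')$ be the value of $f$ when $S_1,S_2,S_3$ report $W,W',W^x$ respectively. The function $h$ is CSP, and its range is $B$ because $S_1\cup S_2$ is decisive. But
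$$h(W^y,W^x)=x=h(W^x,W^y),$$
because $S_2\cup S_3$ and $S_1\cup S_3$ are decisive. So $h$ has no dictator, a contradiction.

It follows that $\cU=\{E\subseteq V: E\cap S \mbox{ is decisive}\}$ is an ultrafilter containing $S$. For $Q$ in the box and $y\in B$, the set $\{v\in S:y\succ_{Q_v}f(Q)\}$ is not decisive, since otherwise its members would manipulate by reporting $W^y$. Hence $f(Q)\in\best(B,Q,\cU)$.
\eproof

\section{Hierarchies, and the path of a profile}

Let $C$ be a cell and $\cU$ an ultrafilter with $\cU\cap\cJ_C\neq\emptyset$. Then $\cJ_C\setminus\cU$ is an ideal strictly smaller than $\cJ_C$. The cells $[P]_{\cJ_C\setminus\cU}$, with $P\in C$, partition $C$. They are the possible reports of the invisible voter $\cU$.

\begin{defin}
A {\bf node} is a cell $C$ equipped with an ultrafilter $\cU_C$ such that $\cU_C\cap\cJ_C\neq\emptyset$, and with a {\bf menu} $B_C\subseteq A$ of at least three elements. Its {\bf branches} are the cells $[P]_{\cJ_C\setminus\cU_C}$, $P\in C$. For a branch $K$ we put
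$$\best_C(K)=\best(B_C,P,\cU_C),$$
which does not depend on the choice of $P\in K$. The node {\bf separates} $P$ and $Q$ if they lie in different branches, that is, if $P,Q\in C$ and $\Delta(P,Q)\in\cU_C$.

A {\bf leaf} is a cell $L$ equipped with an elementary function $\theta_L:L\to A$. Its menu is $B_L=\theta_L(L)$.
\end{defin}

\begin{defin}\label{hier}
A {\bf hierarchy} on a cell $\Omega$ consists of a set of cells contained in $\Omega$, each equipped as a node, and of a partition of $\Omega$ into leaves, such that:
\begin{itemize}
\item[(H1)] if two distinct nodes meet, one is contained in a branch of the other, and if a leaf meets a node, it is contained in a branch of that node;
\item[(H2)] any two profiles in different leaves are separated by some node;
\item[(H3)] if a node or a leaf is contained in a branch $K$ of a node $C$, its menu is contained in $\best_C(K)$.
\end{itemize}
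The leaf containing $P$ is denoted by $L(P)$.
\end{defin}

The main case is $\Omega=\cP$. Conditions (H1) and (H2) concern the shape of the tree and do not involve the content of the preferences. Condition (H3) says that each ultrafilter passes on only alternatives that it considers best.

\begin{defin}
The {\bf path} of $P\in\Omega$ is the set of nodes that contain $P$. By (H1) it is linearly ordered by inclusion. We say that $C$ {\bf precedes} $C'$ if $C\supsetneq C'$.
\end{defin}

\begin{oss}\label{reading}
{\sl If $K$ is a node or a leaf containing $P$, then
$$K=\{Q\in\Omega:\ \Delta(P,Q)\notin\cU_C\ \mbox{ for every node } C\supsetneq K\}.$$
The inclusion $\subseteq$ follows from (H1). If $Q\in\Omega\setminus K$, then $Q\notin L(P)$, so some node $C$ separates $P$ and $Q$. This node meets $K$ and is not contained in it, so $C\supsetneq K$. Thus the ultrafilter consulted at each stage, and the final two-valued rule, depend only on the reports of the ultrafilters that precede them.}
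\end{oss}

\begin{ex}
{\rm Let $V=\{1,2,\dots\}$, $A=\{a,b,c\}$ and $\cD=\cW(A)$. Make $\cP$ a node, with a free ultrafilter and menu $A$. Consider a branch $K$. If $\best_\cP(K)=\{x\}$, make $K$ a leaf with constant value $x$. If $\best_\cP(K)=\{x,y\}$, make $K$ a leaf on which voters $1,2,3$ choose between $x$ and $y$ by majority, with ties broken alphabetically. If $\best_\cP(K)=A$, make $K$ a node with menu $A$ and the principal ultrafilter of some voter, who may depend on $K$. Each branch of this node becomes a leaf, whose constant value is a best alternative of that voter.\eproof}
\end{ex}

\section{Constructing strategy-proof functions of any range}

The first formula associates with a hierarchy $\cH$ on $\Omega$ the function
$$(\bigstar)\qquad\qquad \Psi_\cH(P)=\theta_{L(P)}(P),\qquad P\in\Omega.$$
By (H1) and (H3), for every node $C$ we have
\begin{equation}\label{nodegov}
\Psi_\cH(P)\in\best(B_C,P,\cU_C)\qquad\mbox{for all } P\in C.
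\end{equation}

\begin{theo}\label{psi}
For every hierarchy $\cH$, the function $\Psi_\cH$ is CSP. If $C$ is a node, $P\in C$ and $S\in\cU_C\cap\cJ_C$, then on both $C$ and $[P]_S$ the function $\Psi_\cH$ has range $B_C$ and is governed by $\cU_C$.
\end{theo}
\dimo Two profiles of the same leaf do not form a manipulation, by Lemma \ref{two}. Let $P$ and $Q$ lie in different leaves, and let $C$ separate them. By (\ref{nodegov}), $\Psi_\cH(Q)\in B_C$, and the set $\{v:\Psi_\cH(P)\succsim_{P_v}\Psi_\cH(Q)\}$ belongs to $\cU_C$. So does $\Delta(P,Q)$. These two sets therefore meet, and $(P,Q)$ is not a manipulation. The second assertion follows from (\ref{nodegov}) and Lemma \ref{local} $(i)$.
\eproof

The second formula starts from finite societies.

\begin{defin}\label{seq}
For finite $F\subseteq V$, the class $\Sigma(F)$ of functions $\cD^F\to A$ is defined by induction on $|F|$. It consists of:
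\begin{itemize}
\item[(a)] the elementary functions of the society $F$ (the constants, if $F=\emptyset$);
\item[(b)] the functions $\tau(P)=\tau_{P_v}(P_{F\setminus\{v\}})$, where $v\in F$, $B$ is a finite nonempty subset of $A$ and, for each $W\in\cD$, $\tau_W$ is a member of $\Sigma(F\setminus\{v\})$ whose values are all $W$-best elements of $B$.
\end{itemize}
A {\bf sequential rule} is a member of some $\Sigma(F)$, regarded as a scf on $\cP$ that ignores the voters outside $F$.
\end{defin}

Here $P_E$ is the restriction of $P$ to $E$. Note that $\Sigma(F)\subseteq\Sigma(F')$ if $F\subseteq F'$. In case $(a)$ one replaces the set $Z$ by $Z\times\cD^{F'\setminus F}$, and case $(b)$ follows by induction.

Now take any finite $B\subseteq A$, any family $(\tau_\lambda)_{\lambda\in\Lambda}$ of sequential rules with values in $B$, and any ultrafilter $\cG$ on $\Lambda$. The rules may involve different sets of voters, and no relation among them is required. Put
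$$(\bigstar\bigstar)\qquad \Phi(P)=\mbox{ the unique } x\in B \mbox{ such that } \{\lambda\in\Lambda:\tau_\lambda(P)=x\}\in\cG.$$

\begin{theo}\label{limcsp}
Every sequential rule is CSP, and so is every function given by $(\bigstar\bigstar)$.
\end{theo}
\dimo Adding voters who are ignored preserves coalitional strategy-proofness. For members of $\Sigma(F)$ we use induction on $|F|$. Case $(a)$ is Lemma \ref{two}. In case $(b)$ all values lie in $B$, and $v$ always obtains one of her best elements of $B$. So a manipulation $(P,Q)$ has $P_v=Q_v$, and gives a manipulation of $\tau_{P_v}$, which is impossible.

For any $P$ and $Q$ there is $\lambda$ with $\tau_\lambda(P)=\Phi(P)$ and $\tau_\lambda(Q)=\Phi(Q)$. Hence a manipulation of $\Phi$ would be a manipulation of some $\tau_\lambda$.
\eproof

\section{The structure theorems}

We now show that the two constructions are exhaustive.

\begin{theo}\label{main}
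Let $\cD$ be a minimally rich domain.
\begin{itemize}
\item[(i)] Suppose that $\cD$ is a GS domain, for instance $\cD=\cW(A)$. Then, for every society $V$, the map $\cH\mapsto\Psi_\cH$ is a bijection from the hierarchies on $\cP$ onto the CSP scfs $\phi:\cP\to A$. The same holds with any cell $\Omega$ in place of $\cP$.
\item[(ii)] If $\cD$ is not a GS domain and $|V|\geq2$, some CSP scf on $\cP$ is not of the form $\Psi_\cH$.
\end{itemize}
\end{theo}

The proof, given in the Appendix, also shows how to read the hierarchy off $\phi$. The leaves are the maximal cells on which $\phi$ takes at most two values. The nodes are the cells on which $\phi$ takes at least three values and which are maximal among the cells governed by a given ultrafilter.

Without minimal richness, the condition on two voters is not sufficient.

\begin{ex}\label{rich}
{\rm Let $A=\{a,b,c\}$ and $\cD=\{W,W'\}$, where $W$ is $a\sim c\succ b$ and $W'$ is $b\sim c\succ a$. Let $f:\cD^2\to A$ be CSP and onto. The value $a$ persists when voters switch to $W$. Indeed, switching one voter from $W'$ to $W$ at a profile with value $a$ cannot produce $b$ or $c$, as this would be a manipulation. So $f(W,W)=a$, and likewise $f(W',W')=b$. Hence $f$ takes the value $c$ at one of the two mixed profiles. At these three profiles both voters obtain a best alternative. At the fourth profile at least one of them does, and that voter is a dictator.

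With three voters, choose $a$, $c$ or $b$ according as the number of reports $W'$ is $0$, $1$ or at least $2$. Only when the value is $b$ can somebody gain. Those who would gain report $W$, and their switching to $W'$ keeps the value $b$. So this function is CSP. It has three values and no dictator. It is not of the form $\Psi_\cH$: two profiles that differ for all three voters would lie in different leaves, and by (\ref{nodegov}) the node separating them would supply a dictator.\eproof}
\end{ex}

For the second formula we need to interpolate a CSP function at finitely many profiles. For $Z\subseteq\cP$ let $S(Z)=\bigcup_{P,Q\in Z}\Delta(P,Q)$.

\begin{lem}\label{interp}
Let $\cD$ be a GS domain, $\phi$ a CSP function on a cell $\Omega$, and $Z$ a finite nonempty subset of $\Omega$. There are a finite set $F\subseteq S(Z)$ and a rule $\tau\in\Sigma(F)$ that has all its values in $\phi(Z)$ and agrees with $\phi$ on $Z$.
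\end{lem}
\dimo We use induction on $|Z|$. If $\phi$ is constant on $Z$, take $F=\emptyset$. Otherwise fix $P\in Z$ and put $S=S(Z)$, so that $Z\subseteq[P]_S\subseteq\Omega$.

Suppose first that $\phi$ takes only two values $a,b$ on $[P]_S$. Then $\phi(Z)=\{a,b\}$. Let $Q,R\in Z$ satisfy $\phi(Q)=a$ and $\phi(R)=b$. By Lemma \ref{two}, $Q\sqsubseteq_{ab}R$ is false. Choose a voter who witnesses this; she belongs to $\Delta(Q,R)$. Let $F$ be the set of voters chosen for all such pairs, and let $Z'=\{Q_F:Q\in Z,\ \phi(Q)=a\}$. The function $\theta_{a,b,Z'}$ of the society $F$ has the required properties.

Suppose now that $\phi$ takes at least three values on $[P]_S$, and let $\cU$ govern $\phi$ there (Proposition \ref{ultra}). The finitely many sets
$$S\qquad\mbox{and}\qquad\{v:\phi(Q)\succsim_{Q_v}y\}\quad(Q\in Z,\ y\in\phi(Z))$$
belong to $\cU$. Choose a voter $v$ in their intersection. For $W\in\cD$ let $Z_W=\{Q\in Z:Q_v=W\}$. Since $v\in S$, this is a proper subset of $Z$. By the choice of $v$, every element of $\phi(Z_W)$ is $W$-best in $\phi(Z)$.

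For each of the finitely many $W$ with $Z_W\neq\emptyset$, the inductive hypothesis gives $F_W\subseteq S(Z_W)\subseteq S\setminus\{v\}$ and $\tau_W\in\Sigma(F_W)$. For every other $W$, let $\tau_W$ be a constant that is $W$-best in $\phi(Z)$. Let $F$ be the union of $\{v\}$ and of the sets $F_W$. Definition \ref{seq} $(b)$, with $B=\phi(Z)$, gives the required rule.
\eproof

\begin{theo}\label{limit}
On the universal domain, the CSP scfs are exactly the functions given by $(\bigstar\bigstar)$. On any GS domain, a function with finite range on a cell is CSP if and only if it is the restriction of a function given by $(\bigstar\bigstar)$.
\end{theo}
\dimo Sufficiency is Theorem \ref{limcsp}. Let $\phi$ be CSP on a cell $\Omega$, with finite range $B$. Let $\Lambda$ be the set of finite nonempty subsets of $\Omega$, and for $Z\in\Lambda$ let $\tau_Z$ be given by Lemma \ref{interp}. The sets $\Lambda_P=\{Z\in\Lambda:P\in Z\}$, for $P\in\Omega$, have the finite intersection property. Let $\cG$ be an ultrafilter containing them all. Since $\tau_Z(P)=\phi(P)$ for $Z\in\Lambda_P$, we obtain $\Phi=\phi$ on $\Omega$.

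It remains to check that a CSP scf on $\cW(A)^V$ has finite range. Suppose that $x_1,x_2,\dots$ are distinct values. Let $W$ rank $x_{n+1}$ strictly above $x_n$ for all $n$, with all other alternatives tied below $x_1$. Let $P$ be the profile in which everybody reports $W$. Some value $x_n=\phi(Q)$ is strictly $W$-better than $\phi(P)$, so $(P,Q)$ is a manipulation.
\eproof

\begin{oss}
{\sl If $V$ is finite, no limit is needed: on the universal domain the CSP scfs are the members of $\Sigma(V)$. Indeed, a CSP scf is either elementary or governed by the principal ultrafilter of a voter $v$. In the second case one fixes the report of $v$ and uses induction on $|V|$.}
\end{oss}

In an infinite society, individual strategy-proofness (no manipulation with $|\Delta(P,Q)|=1$) is weaker than coalitional strategy-proofness. Since Theorem \ref{main} holds on cells, it classifies these functions as well.

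\begin{corol}
Let $\cD=\cW(A)$ and let {\rm Fin} be the ideal of finite subsets of $V$. The individually strategy-proof scfs are obtained, each exactly once, by choosing a hierarchy independently on every cell $[P]_{\rm Fin}$ and applying $(\bigstar)$.
\end{corol}
\dimo By Theorem \ref{main}, it suffices to show that $\phi$ is individually strategy-proof if and only if it is CSP on each of these cells. The ``if'' part is clear, and the converse is the following standard argument. Let $(P,Q)$ be a manipulation with $\Delta(P,Q)$ finite, and put $x=\phi(P)$, $y=\phi(Q)$. Let $W$ rank $y$ first and $x$ second, strictly above the rest. Switch the members of $\Delta(P,Q)$ to $W$ one at a time. Starting from $P$, the value remains $x$: the voter who switches cannot obtain $y$, and she would switch back if she obtained something $W$-worse than $x$. Starting from $Q$, the value remains $y$. The two final profiles coincide, a contradiction.
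\eproof

\section{The order of consultation}

In this section $\cD=\cW(A)$, $|A|\geq3$, and all hierarchies are on $\cP$. By Theorem \ref{main}, the paths of a hierarchy are determined by its scf. They are described by the following notion, a finitely additive, two-valued analogue of R\'enyi's dimensionally ordered sets of measures \cite{R}.

\begin{defin}
A {\bf priority chain} is a family $(\cU_t)_{t\in T}$ of ultrafilters on $V$, indexed by a linearly ordered set, such that:
\begin{itemize}
\item[(P1)] if $S$ belongs to some $\cU_t$, there is a least such $t$, called the first index of $S$;
\item[(P2)] every $t\in T$ is the first index of some set.
\end{itemize}
\end{defin}

\begin{theo}\label{paths}
A linearly ordered family of ultrafilters is the family along the path of some profile, for some CSP scf, if and only if it is a priority chain.
\end{theo}
\dimo Consider the path of $P$ in a hierarchy. Let $C$ be on the path and $S_0\in\cU_C\cap\cJ_C$. If $C'$ precedes $C$, then $\cJ_C\subseteq\cJ_{C'}\setminus\cU_{C'}$ by (H1). So $C$ is the first index of $S_0$, which proves (P2).

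Let now $S$ be any member of $\cU_C$, and choose $Q$ with $\Delta(P,Q)=S$. By Theorem \ref{psi}, the scf takes at least three values on $[P]_{S\cap S_0}$, hence on $[P]_S$. A cell containing $P$ and $Q$ contains $[P]_S$, so $P$ and $Q$ lie in different leaves. A node $C'$ that separates them is on the path of $P$, and $S\in\cU_{C'}\cap\cJ_{C'}$. By the previous paragraph, $C'$ is the first index of $S$. This proves (P1).

\medskip
Conversely, let $(\cU_t)_{t\in T}$ be a priority chain. Fix a set $B$ of three alternatives, and let $\pi$ be the profile in which every voter is indifferent among all alternatives. Let $t(P)$ be the first index of $\Delta(\pi,P)$. If this set belongs to no $\cU_t$, put $t(P)=\infty$, a symbol that follows all of $T$. For $t\in T\cup\{\infty\}$, the set
$$C_t=\{P:t(P)\geq t\}$$
is the cell through $\pi$ with ideal $\{S:S\notin\cU_s \mbox{ for all } s<t\}$. For $t\in T$ this ideal meets $\cU_t$ by (P2), so we can make $C_t$ a node with ultrafilter $\cU_t$ and menu $B$. Its branch through $\pi$ is $\{P:t(P)>t\}$. Make each other branch $K$ of $C_t$ a leaf, with a constant value in the nonempty set $\best_{C_t}(K)$. Make $C_\infty$ a leaf with a constant value in $B$.

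These leaves partition $\cP$, and $t(\cdot)$ is constant on each of them. A leaf of index less than $t$ misses $C_t$, and a leaf of index $t$ is a branch of $C_t$. Nodes and leaves of index greater than $t$ lie in the branch of $C_t$ through $\pi$, on which $\best_{C_t}$ is all of $B$. This gives (H1) and (H3).

For (H2), let $P$ and $Q$ lie in different leaves, with $t=t(P)\leq t(Q)$. Then $t\in T$. If $t(Q)=t$, their leaves are different branches of $C_t$. If $t(Q)>t$, then $Q$ is in the branch through $\pi$ and $P$ is not. In both cases $C_t$ separates them. We have built a hierarchy in which the path of $\pi$ carries the given chain.
\eproof

\begin{corol}\label{anyorder}
For every linear order $<$ on $V$, there are a CSP scf and a profile whose path carries the principal ultrafilters of all voters, in the order $<$. Hence, if $V$ is infinite, some CSP scf is represented by no hierarchy with well ordered paths.
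\end{corol}
\dimo Well order the free ultrafilters on $V$, and keep only those that are the first to contain some set. After them place the principal ultrafilters, in the order $<$. Every infinite set belongs to a free ultrafilter, so it has a first index. A finite nonempty set belongs to no free ultrafilter, and has a $<$-least element. So this is a priority chain, and Theorem \ref{paths} applies. If $V$ is infinite, choose $<$ not to be a well order, and use the uniqueness in Theorem \ref{main}.
\eproof

The obstruction can be seen directly in the function just constructed. If $v<w$ and all other voters are held at $\pi$, then $v$ always obtains one of her best elements of $B$, while $w$ decides when $v$ also reports total indifference. Take $V=\mathbb Z$ with its usual order. On the cell $[\pi]_{\rm Fin}$ the function takes three values, and every voter is overruled by her predecessor. No ultrafilter governs it there, since an ultrafilter that meets {\rm Fin} is principal. This is the failure of the iteration mentioned in the Introduction.

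Such examples need free ultrafilters.

\begin{prop}\label{wo}
A priority chain whose ultrafilters are all closed under countable intersections, for instance all principal, is well ordered.
\end{prop}
\dimo Suppose that $t_1>t_2>\cdots$, and let $S_n$ have first index $t_n$. The first index $t$ of $\bigcup_nS_n$ satisfies $t\leq t_{n+1}<t_n$ for all $n$. So $\cU_t$ contains the union and none of the sets $S_n$, against the hypothesis.
\eproof

Our last result uses two classical facts. A free ultrafilter on a countable set $S$ is not a Borel subset of $2^S$ (Sierpi\'nski \cite{Si}). An analytic well-founded relation on a standard Borel space has countable rank \cite[Theorem 31.1]{K}.

\begin{corol}\label{borel}
Let $V$ be countable and $A$ finite, and give $\cP$ the product topology. Let $\phi$ be a Borel CSP scf. Then all ultrafilters in its hierarchy are principal, and there is a countable ordinal $\beta$ such that every path is well ordered, with length at most $\beta$.
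\end{corol}
\dimo Let $C$ be a node. Take $P\in C$, $S\in\cU_C\cap\cJ_C$ and distinct $x,y\in B_C$. For $E\subseteq S$, let $P^E$ equal $W^x$ on $E$, $W^y$ on $S\setminus E$, and $P$ elsewhere. The map $E\mapsto P^E$ is continuous, and by (\ref{nodegov}) we have $E\in\cU_C$ if and only if $\phi(P^E)=x$. So the trace of $\cU_C$ on $S$ is Borel, and $\cU_C$ is principal. By Theorem \ref{paths} and Proposition \ref{wo}, each path is a well ordered list of distinct voters.

By Theorem \ref{psi} and (H2), a voter $v$ is on the path of $P$ if and only if $\phi$ takes at least three values on $[P]_{\{v\}}$. For two such voters, Theorem \ref{psi} and Lemma \ref{local} $(ii)$ show that $v$ precedes $w$ if and only if the principal ultrafilter of $v$ governs $\phi$ on $[P]_{\{v,w\}}$. These boxes are finite, so both conditions are Borel in $P$. Write $(P,v)\prec(P,w)$ if $v$ precedes $w$ on the path of $P$. This relation on $\cP\times V$ is Borel and well-founded. Its rank is countable, and bounds the lengths of all paths.
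\eproof

By Remark \ref{reading}, such a function has the well ordered form suggested by Theorem \ref{known} $(i)$. Voters are consulted one after another, each chosen according to the earlier reports and each narrowing the menu. A two-valued rule of the remaining voters then makes the choice.

\section{Appendix: the proof of Theorem \ref{main}}

For part $(i)$, Theorem \ref{psi} shows that every $\Psi_\cH$ is CSP. Let $\cD$ be a GS domain and let $\phi$ be CSP on a cell $\Omega$. We must show that $\phi=\Psi_\cH$ for exactly one hierarchy $\cH$ on $\Omega$. We use the following notation.

\begin{itemize}
\item[$(N_1)$] Profiles are in $\Omega$, cells are contained in $\Omega$, and the sets $S,S',E,E'$ are in $\cJ_\Omega$.
\item[$(N_2)$] The pair $(P,S)$ is {\it large} if $\phi$ takes at least three values on $[P]_S$. In that case $(P,S')$ is large for all $S'\supseteq S$.
\item[$(N_3)$] If $(P,S)$ is large, $\cU(P,S)$ is the unique ultrafilter that governs $\phi$ on $[P]_S$, given by Proposition \ref{ultra}. It contains $S$.
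\end{itemize}

Lemma \ref{local} $(i)$ gives the following {\it coherence} property.
\begin{itemize}
\item[$(\diamond)$] If $(P,S')$ is large, $S\subseteq S'$ and $S\in\cU(P,S')$, then $(P,S)$ is large,
$$\cU(P,S)=\cU(P,S')\qquad\mbox{and}\qquad\phi([P]_S)=\phi([P]_{S'}).$$
\end{itemize}
We shall combine it with the fact that an ultrafilter containing a union of two sets contains one of them. We first build the leaves, and then the nodes.

\begin{lem}\label{leaves}
For every $P$, the family $\cJ_0(P)=\{E:(P,E)\mbox{ is not large}\}$ is an ideal. The cells $L_0(P)=[P]_{\cJ_0(P)}$ partition $\Omega$, and $\phi$ is elementary on each of them.
\end{lem}
\dimo The family contains $\emptyset$ and is closed under subsets. If $(P,E\cup E')$ is large, then $\cU(P,E\cup E')$ contains $E$ or $E'$, so $(P,E)$ or $(P,E')$ is large by $(\diamond)$. Hence $\cJ_0(P)$ is an ideal.

Any three profiles of $L_0(P)$ lie in one box $[P]_E$ with $E\in\cJ_0(P)$. So $\phi$ takes at most two values on $L_0(P)$, and is elementary there by Lemma \ref{two}. By its definition, $L_0(P)$ includes every cell through $P$ on which $\phi$ takes at most two values. Thus $Q\in L_0(P)$ implies $L_0(P)\subseteq L_0(Q)$. Then $P\in L_0(Q)$, and the reverse inclusion follows in the same way.
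\eproof

\begin{lem}\label{nodes}
Let $(P,S)$ be large and $\cU=\cU(P,S)$. The family
$$\cJ(P,S)=\{E:\cU(P,S\cup E)=\cU\}$$
is an ideal containing $S$, and the cell $C(P,S)=[P]_{\cJ(P,S)}$ has these properties:
\begin{itemize}
\item[(a)] $\cU$ governs $\phi$ on $C(P,S)$, and $\phi(C(P,S))=\phi([P]_S)$;
\item[(b)] $C(P,S)$ includes every cell through $P$ on which $\cU$ governs $\phi$;
\item[(c)] if $Q\in C(P,S)$, then $(Q,S)$ is large, $\cU(Q,S)=\cU$ and $C(Q,S)=C(P,S)$.
\end{itemize}
\end{lem}
\dimo Clearly $S\in\cJ(P,S)$. Let $E'\subseteq E\in\cJ(P,S)$. Then $S\cup E'$ belongs to $\cU=\cU(P,S\cup E)$, so $E'\in\cJ(P,S)$ by $(\diamond)$. Let $E,E'\in\cJ(P,S)$. The ultrafilter $\cU(P,S\cup E\cup E')$ contains $S\cup E$ or $S\cup E'$, and in both cases it equals $\cU$ by $(\diamond)$. So $\cJ(P,S)$ is an ideal.

$(a)$ The cell $C(P,S)$ is the union of the boxes $[P]_{S\cup E}$ with $E\in\cJ(P,S)$. On each of them $\cU$ governs $\phi$, and the range is $\phi([P]_S)$ by $(\diamond)$.

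$(b)$ Let $C'$ be such a cell. Every member of $\cJ_{C'}$ is contained in some $E\in\cU\cap\cJ_{C'}$, so it suffices to show that such an $E$ is in $\cJ(P,S)$. Since $S\cap E\in\cU(P,S)$, the pair $(P,S\cap E)$ is large by $(\diamond)$, and hence so is $(P,E)$. By Lemma \ref{local} $(i)$, applied to $C'$, we have $\cU(P,E)=\cU$. Now $\cU(P,S\cup E)$ contains $S$ or $E$, and in both cases it equals $\cU$ by $(\diamond)$.

$(c)$ The box $[Q]_S$ is contained in $C(P,S)$. By $(a)$ and Lemma \ref{local} $(i)$, the pair $(Q,S)$ is large and $\cU(Q,S)=\cU$. Part $(b)$ at $Q$ gives $C(P,S)\subseteq C(Q,S)$. In particular $P\in C(Q,S)$, and part $(b)$ at $P$ gives the reverse inclusion.
\eproof

\noindent{\sc proof of existence in $(i)$:} Take as leaves the cells $L_0(P)$, each with the restriction of $\phi$. Take as nodes the cells $C=C(P,S)$ with $(P,S)$ large, and put $B_C=\phi(C)$ and $\cU_C=\cU(P,S)$. By Lemmas \ref{nodes} $(a)$ and \ref{local} $(ii)$, the menu has at least three elements and $\cU_C$ depends only on the cell $C$. Formula $(\bigstar)$ returns $\phi$, so we only have to check Definition \ref{hier}.

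\medskip
{\it (H1) for two nodes.} Let the distinct nodes $C$ and $C'$ contain $P$. By Lemma \ref{nodes} $(c)$, we can write $C=C(P,S)$ and $C'=C(P,S')$. Their ultrafilters $\cU$ and $\cU'$ are distinct, by Lemma \ref{nodes} $(b)$. The ultrafilter $\cU(P,S\cup S')$ contains $S$ or $S'$. By symmetry we may assume that it contains $S$, so that
\begin{equation}\label{wins}
\cU(P,S\cup S')=\cU.
\end{equation}
We show that $\cJ_{C'}\subseteq\cJ_C\setminus\cU$. Since the right-hand side is an ideal, it suffices to consider $E\in\cJ_{C'}$ with $E\supseteq S'$. Then $\cU(P,E)=\cU'$. Put $\cU''=\cU(P,S\cup E)$.

Suppose that $E\in\cU''$. By $(\diamond)$ we get $\cU''=\cU'$, so $\cU''$ contains $S'$ and hence $S\cup S'$. By $(\diamond)$ and (\ref{wins}) we then get $\cU''=\cU$, a contradiction. Therefore $E\notin\cU''$. It follows that $S\in\cU''$, and $\cU''=\cU$ by $(\diamond)$. This means that $E\in\cJ_C\setminus\cU$. So $C'$ is contained in the branch of $C$ through $P$.

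\medskip
{\it (H1) for a leaf and a node.} If both contain $P$, they are $L_0(P)$ and some $C=C(P,S)$. Let $E\in\cJ_0(P)$. By $(\diamond)$, the ultrafilter $\cU(P,S\cup E)$ does not contain $E$, since $(P,E)$ is not large. So it contains $S$ and equals $\cU_C$. Thus $E\in\cJ_C\setminus\cU_C$, and $L_0(P)$ is contained in the branch of $C$ through $P$.

\medskip
{\it (H2).} Let $Q\notin L_0(P)$ and $S=\Delta(P,Q)$. Then $(P,S)$ is large. The node $C(P,S)$ contains $P$ and $Q$, and its ultrafilter contains $S$.

\medskip
{\it (H3).} Since $\cU_C$ governs $\phi$ on $C$, we have $\phi(K)\subseteq\best_C(K)$ for every branch $K$ of $C$. The menu of a node or leaf contained in $K$ is its image under $\phi$, so it is a subset of $\phi(K)$.
\eproof

\noindent{\sc proof of uniqueness in $(i)$:} Let $\cH$ be any hierarchy on $\Omega$ with $\Psi_\cH=\phi$. By Theorem \ref{psi}, every node $C$ of $\cH$ has $B_C=\phi(C)$, its ultrafilter governs $\phi$ on $C$, and
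\begin{equation}\label{det}
\big[P\in C,\ S\in\cU_C\cap\cJ_C\big]\ \Rightarrow\ \big[(P,S)\mbox{ is large and } \cU(P,S)=\cU_C\big].
\end{equation}
So the menu and the ultrafilter of a node are determined by its cell and by $\phi$. The function of a leaf is the restriction of $\phi$. It remains to identify the cells.

If $P$ and $Q$ are in the same leaf of $\cH$, this leaf includes the box $[P]_{\Delta(P,Q)}$, so $(P,\Delta(P,Q))$ is not large. If they are in different leaves, this pair is large by (H2) and (\ref{det}). Hence the leaves of $\cH$ are the cells $L_0(P)$.

Let $C$ be a node of $\cH$, $P\in C$ and $S\in\cU_C\cap\cJ_C$. We claim that $C=C(P,S)$. The inclusion $C\subseteq C(P,S)$ follows from (\ref{det}) and Lemma \ref{nodes} $(b)$. Let $Q\in\Omega\setminus C$ and $E=\Delta(P,Q)$. The leaf of $P$ is contained in $C$, so some node $C'$ of $\cH$ separates $P$ and $Q$. It meets $C$ and is not contained in $C$. By (H1), $C$ lies in a branch of $C'$, so $S\in\cJ_{C'}\setminus\cU_{C'}$. Since $E\in\cU_{C'}\cap\cJ_{C'}$, implication (\ref{det}) gives $\cU(P,S\cup E)=\cU_{C'}$. This ultrafilter does not contain $S$, so it differs from $\cU(P,S)$. Thus $Q\notin C(P,S)$, and the claim is proved.

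Conversely, let $(P,S)$ be large, and choose $Q$ with $\Delta(P,Q)=S$. Then $Q\notin L_0(P)$, so some node $C$ of $\cH$ separates $P$ and $Q$. We have $S\in\cU_C\cap\cJ_C$, and $C=C(P,S)$ by the claim. Hence the nodes of $\cH$ are exactly the cells $C(P,S)$, and $\cH$ is the hierarchy constructed above.
\eproof

\noindent{\sc proof of $(ii)$:} Let $f:\cD^2\to A$ be CSP, with at least three values and no dictator. Fix distinct voters $v,w$ and put $\phi(P)=f(P_v,P_w)$. This scf is CSP. Suppose that $\phi=\Psi_\cH$, and take $P,Q$ with $\Delta(P,Q)=\{v,w\}$. Since $\phi$ takes at least three values on $[P]_{\{v,w\}}$, the two profiles lie in different leaves. A node $C$ that separates them includes this box, and $\{v,w\}\in\cU_C$. So $\cU_C$ is the principal ultrafilter of $v$ or of $w$. By (\ref{nodegov}), that voter is a dictator for $f$, a contradiction.
\eproof

\end{document}
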